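\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Com}{\mathbf{Com}}
\newcommand{\As}{\mathbf{As}}
\newcommand{\Alg}{\mathbf{Alg}}
\newcommand{\catA}{\mathbf{A}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Der}{\mathrm{Der}}
\newcommand{\Id}{\mathrm{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\dR}{\mathrm{dR}}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
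\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title{Freeness of coloop bialgebras and\\
non-commutative extensions of algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study representable functors from non-commutative algebras to loops, with
no grading or completeness assumption. Over any field, we prove that an
associative coloop bialgebra is formally smooth and that all its one-sided
ideals are free, while a non-associative one is a free algebra. Our main
result is that, in characteristic zero, no non-trivial semisimple group
extends to a representable functor in loops on associative algebras. We
determine which complex groups extend to algebraic loops among those that are
solvable, have no characters, or have dimension at most three. On
non-associative algebras we solve the extension problem for all linear
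algebraic groups.
\end{abstract}

{\em MSC:} 20N05, 14L17, 14A22, 16E60, 16S10
\medskip

{\em Keywords:} Loops; Coloops; Algebraic groups; Free ideal rings;
Formally smooth algebras.

\section{Introduction}

\subsection{The problem and overview of the results}

A linear algebraic group $G$ produces a group $G(A)$ from each commutative
algebra $A$. For $GL_n$ the usual recipe still defines a representable functor
when $A$ is not commutative. For $SL_n$ it does not, because the determinant is
lost. This only rules out one recipe. In this paper we ask whether another
choice of generators, relations and multiplication can succeed, even at the
price of giving up the associativity of the group law.

The question comes from the work of A.~Frabetti and I.~P.~Shestakov \cite{FS}.
They showed that the group of formal diffeomorphisms survives on associative
algebras as a representable functor in {\em loops}, later studied by
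J.~M.~P\'erez-Izquierdo \cite{PI}, and they called {\em coloop bialgebra} the
algebra which represents such a functor. Their examples leave two general
problems. The first is to decide which groups extend in this way: the negative
examples in \cite{FS} are obtained by testing the natural lift of the
commutative formulas. The second, raised in a remark in
\cite[Section 2.3]{FS}, is whether the algebra underlying a coloop is free.

Freeness theorems go back to D.~Kan \cite{Kan} for cogroups in groups. They were
proved by I.~Berstein \cite{Berstein} and J.~Zhang \cite{Zhang} for connected
graded associative algebras, by G.~Bergman and A.~Hausknecht \cite{BH} for
coloops in connected graded rings, and by B.~Fresse \cite{Fresse} for complete
algebras over an operad. These results on algebras only see a formal
neighbourhood of the unit. They leave out already $GL_1$, whose coordinate ring
$\F[x,x^{-1}]$ is not free.
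\medskip

We first prove a freeness theorem which holds over any field and for every
coloop. An associative coloop bialgebra is formally smooth
(Cor.~\ref{smooth}), all its one-sided ideals are free (Thm.~\ref{fir}), and it
lies between a free algebra and its ring of power series
(Cor.~\ref{series}). A non-associative one is a free algebra
(Prop.~\ref{kurosh}).

Then we turn to the extension problem. In characteristic zero, every extension
of a split torus by a prounipotent group does extend to associative algebras
(Prop.~\ref{solvable}). Over any field, a linear algebraic group extends to
non-associative algebras exactly when it is split unipotent (Thm.~\ref{alg}).
Our main result (Thm.~\ref{main}) is that, in characteristic zero,
{\em a connected linear algebraic group which extends to associative algebras
is solvable or has a non-trivial character}. So no semisimple group extends,
except the trivial one, whatever algebra is proposed to represent it, finitely
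generated or not. Finally, a complex group which extends to a finitely
generated coloop is connected and has a torsion-free fundamental group
(Thm.~\ref{topology}). The classification is thereby complete for several
classes of groups (Cor.~\ref{classification}), but not for all: the first case
that we cannot decide is $SL_2\times\Gm$.

The main proof compares left and right translations. This lifts the adjoint
representation to two invertible matrices over the coloop bialgebra. We show
that the characteristic classes of such a matrix vanish as soon as its
commutative determinant is constant, whereas the Killing form gives a non-zero
class. Two tools are borrowed: Bergman's theorem on modules over coproducts
\cite{Bergman}, and the description by J.~Cuntz and D.~Quillen \cite{CQ1,CQ2} of
the Chern character of a formally smooth algebra by the $1$-form
$\tr(w^{-1}dw)$. The new step which joins them is that, on a coloop, this form
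has constant coefficients (Lemma~\ref{constant}).

\subsection{Motivation: groups with matrix coefficients}

In \cite{FS} loops are proposed as a substitute for the groups of perturbative
renormalization when the amplitudes are matrices. One would like to know how
far this substitution reaches. It reaches all the groups attached to connected
graded commutative Hopf algebras, such as those of A.~Connes and D.~Kreimer
\cite{CK}, since these groups are prounipotent. It does not reach the simple
gauge groups.

There is also a geometric reason to ask. M.~Kapranov \cite{Kapranov} proved that
every smooth affine variety has a smooth non-commutative thickening, which is
defined on algebras where long iterated commutators vanish. A coloop must
instead be defined on all algebras, and it is on full matrix algebras that we
find the obstruction.

{\small\tableofcontents}

\section{Coloops and extensions}

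\subsection{Coloop bialgebras}

A {\bf loop} is a set with a multiplication and a two-sided unit $e$, in which
the equations $a\cdot x=b$ and $y\cdot a=b$ have unique solutions
$x=a\backslash b$ and $y=b/a$. All algebras are unital algebras over a field
$\F$, unless stated otherwise. We write $\Com\subset\As\subset\Alg$ for the
categories of commutative associative, associative, and arbitrary algebras.

\begin{definition}
Let $\catA$ be one of these categories. A {\bf coloop bialgebra} in $\catA$ is
an algebra $H$ in $\catA$ together with a loop structure on each set
$Q(A)=\Hom_{\catA}(H,A)$, natural in $A$.
\end{definition}

This is equivalent to the definition by co-operations, see
\cite[Section 2.2]{FS}. Let $i_1,i_2:H\to H\amalg H$ be the two maps to the
coproduct in $\catA$, and let $\langle\alpha,\beta\rangle:H\amalg H\to A$ be the
map defined by $\alpha,\beta\in Q(A)$. The comultiplication $\Delta=i_1\cdot i_2$
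and the right codivision $\delta_r=i_1/i_2$ satisfy
\begin{equation}\label{convolution}
\langle\alpha,\beta\rangle\,\Delta=\alpha\cdot\beta,\qquad
\langle\alpha,\beta\rangle\,\delta_r=\alpha/\beta .
\end{equation}
The counit $\varepsilon:H\to\F$ is the unit of $Q(\F)$, and the unit $e$ of
$Q(A)$ is $h\mapsto\varepsilon(h)1$. Throughout the paper we set
\[
I=\ker\varepsilon,\qquad V=I/I^2 .
\]
A linear map $\xi$ defined on $V$ is also regarded as a map on $H$ which
vanishes on $\F\oplus I^2$.

\subsection{Extensions of algebraic groups}

The restriction of $Q$ to $\Com$ is represented by the largest commutative
associative quotient $H_{\ab}$ of $H$. It is an affine scheme with a loop law,
whose cotangent space at $e$ is $V$.

\begin{definition}
An affine group scheme, or affine loop scheme, $X$ {\bf extends} to $\catA$ if
there is a coloop bialgebra $H$ in $\catA$ whose functor restricts to $X$ on
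$\Com$, as a functor in loops. It {\bf extends to an algebraic loop} if $H$ can
be chosen finitely generated.
\end{definition}

For instance, $GL_n$ extends to $\As$ by $A\mapsto GL_n(A)$. If two groups
extend, so does their product. A group which extends to a variety of algebras
containing $\As$, such as $\Alg$ or the alternative algebras, extends to $\As$
by restriction.

\section{Freeness of coloop bialgebras}

In this section the field $\F$ is arbitrary.

\subsection{Derivations and smoothness}

Let $H$ be a coloop bialgebra in $\As$ and $M$ an $H$-bimodule. Let $H\ltimes M$
be the algebra $H\oplus M$ with $M^2=0$, and let $\iota\in Q(H\ltimes M)$ be the
inclusion of $H$. The projection onto $H$ induces a homomorphism of loops
$Q(H\ltimes M)\to Q(H)$. Its fibre over $\Id$ consists of the maps $\iota+D$,
where $D\in\Der(H,M)$. Its fibre over $e$ consists of the maps
$e_\xi=\varepsilon+\xi$, where $\xi:V\to M$ is linear. We can therefore define
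two derivations by
\begin{equation}\label{translations}
\iota\cdot e_\xi=\iota+D^l_\xi,\qquad e_\xi\cdot\iota=\iota+D^r_\xi .
\end{equation}

\begin{proposition}\label{derivations}
The maps $\xi\mapsto D^l_\xi$ and $\xi\mapsto D^r_\xi$ are bijections
$\Hom_\F(V,M)\to\Der(H,M)$, natural in $M$. Consequently there is a universal
derivation $\partial:H\to H\otimes V\otimes H$, and
\begin{equation}\label{universal}
D^l_\xi(h)=\sum a\,\xi(v)\,b\qquad\text{if}\quad
\partial h=\sum a\otimes v\otimes b .
\end{equation}
\end{proposition}

\begin{proof}
Division by $\iota$, on the left or on the right, sends the fibre over $\Id$ to
the fibre over $e$, and is inverse to the corresponding multiplication. A
bimodule map $M\to M'$ induces an algebra map $H\ltimes M\to H\ltimes M'$ which
preserves $\iota$, so the bijections are natural. The functor $\Hom_\F(V,-)$ is
represented by the bimodule $H\otimes V\otimes H$, and the last claim is the
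Yoneda lemma.
\end{proof}

This is the argument by translations in Cartier's theorem on the smoothness of
group schemes. On $\As$ it needs no hypothesis on the characteristic.

\begin{corollary}\label{smooth}
The algebra $H$ is formally smooth, that is, every homomorphism $H\to B/J$ with
$J$ a nilpotent ideal lifts to $B$. Every one-sided ideal of $H$ is a projective
module.
\end{corollary}

\begin{proof}
We follow \cite{CQ1}. Derivations are also represented by the kernel of the
multiplication $H\otimes H\to H$. So there is a free bimodule resolution
\[
0\longrightarrow H\otimes V\otimes H\longrightarrow H\otimes H
\longrightarrow H\longrightarrow 0 .
\]
Hence the second Hochschild cohomology of $H$ vanishes on all bimodules. This
gives the lifting when $J^2=0$, and in general by induction. The sequence splits
as a sequence of left modules, and as a sequence of right modules. Tensoring it
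with a one-sided module gives a free resolution of length one, so $H$ has global
dimension at most one on each side.
\end{proof}

In particular $H_{\ab}$ is formally smooth in $\Com$. A group scheme of finite
type which extends to $\As$ is therefore smooth.

\subsection{Ideals of associative coloop bialgebras}

An algebra is a {\bf free ideal ring} if all its left ideals and all its right
ideals are free modules of unique rank \cite{Cohn}. We use two known theorems.
\begin{itemize}
\item (Bergman \cite[\S2]{Bergman}) Let $R=R_1\amalg R_2$ be the coproduct of two
non-zero associative $\F$-algebras. Every finitely generated projective right
$R$-module is isomorphic to $(P_1\otimes_{R_1}R)\oplus(P_2\otimes_{R_2}R)$, with
$P_j$ finitely generated and projective over $R_j$.
\item (Albrecht \cite{Albrecht}) If the finitely generated right ideals of a ring
are projective, every projective right module is a direct sum of finitely
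generated modules.
\end{itemize}

\begin{theorem}\label{fir}
Every coloop bialgebra $H$ in $\As$ is a free ideal ring.
\end{theorem}

\begin{proof}
For a finitely generated projective right module $P$ and a homomorphism
$\alpha:H\to A$, write $\alpha_*P=P\otimes_HA$ and
$\rk P=\dim_\F\varepsilon_*P$. For the unit $e$ of $Q(H)$ we have
$e_*P\cong H^{\rk P}$. We show that $P$ is free, by induction on $n=\rk P$.

By Bergman's theorem, $(\delta_r)_*P\cong(i_1)_*P_1\oplus(i_2)_*P_2$. Apply
$\langle\Id,\Id\rangle_*$ and $\langle\Id,e\rangle_*$ to this isomorphism. Since
$\Id/\Id=e$ and $\Id/e=\Id$, formula (\ref{convolution}) gives
\[
H^n\cong P_1\oplus P_2,\qquad P\cong P_1\oplus H^{\rk P_2}.
\]
If $n=0$, then $P_1=P_2=0$ and $P=0$. Let $n>0$. If $\rk P_2=0$, then $P_2=0$ by
the case just proved, and $P\cong P_1\cong H^n$. If $\rk P_2>0$, then
$\rk P_1<n$. So $P_1$ is free by induction, and $P$ is free.

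By Cor.~\ref{smooth} and Albrecht's theorem, every right ideal is a direct sum
of finitely generated projective modules, hence is free. Its rank is unique, as
one sees by applying $\varepsilon_*$. The same proof applies to left ideals.
\end{proof}

\begin{corollary}\label{series}
Let $(x_a)$ be a basis of $I$ as a right $H$-module. Then
\[
\F\langle x_a\rangle\ \subset\ H\ \subset\
\varprojlim H/I^n=\F\langle\!\langle x_a\rangle\!\rangle .
\]
Every non-zero element of $H$ has a non-zero image under some homomorphism
$H\to M_n(\F)$.
\end{corollary}

\begin{proof}
We have $H=\F\oplus\bigoplus_ax_aH$ and $I^{n+1}=\bigoplus_ax_aI^n$. By induction,
the words of length $<n$ in the $x_a$ form a basis of $H/I^n$. It remains to see
that $J=\bigcap_nI^n$ is zero, which is a case of Cohn's intersection theorem
\cite{Cohn}. Indeed $J=\bigoplus_ax_aJ=IJ$. As $J$ is a free left module and
$J/IJ=0$, we get $J=0$.

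A non-zero element thus survives in some $H/I^n$, where it involves finitely
many $x_a$. It still survives after we kill the other variables. The resulting
quotient has finite dimension, so it embeds in a matrix algebra.
\end{proof}

\subsection{Non-associative coloop bialgebras}

For non-unital non-associative algebras, A.~Kurosh \cite{Kurosh} proved that a
subalgebra $B$ of a free product $A_1*A_2$ is the free product of $B\cap A_1$,
$B\cap A_2$ and a free algebra.

\begin{proposition}\label{kurosh}
Every coloop bialgebra $H$ in $\Alg$ is a free algebra.
\end{proposition}

\begin{proof}
In $\Alg$ we have $H\amalg H=\F\oplus(I*I)$, and $\Delta(I)\subset I*I$. By
(\ref{convolution}), the maps $\langle e,\Id\rangle$ and $\langle\Id,e\rangle$
are both left inverses of $\Delta$. The first kills $i_1(I)$ and the second
kills $i_2(I)$. So $\Delta$ is injective and $\Delta(I)$ meets both factors
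trivially. By Kurosh's theorem $I\cong\Delta(I)$ is a free non-unital algebra.
\end{proof}

\section{Coloops of solvable groups}

In this section we construct extensions. The divisions are found by recursion,
as they are for the two loops of formal series in \cite{FS}.

\subsection{Triangular laws}

\begin{definition}
An affine group scheme has a {\bf triangular law} if it is isomorphic, as a
scheme, to the product of an affine space and of $\Gm^r$, with unit $(0,1)$ and
multiplication
\begin{equation}\label{triangular}
(a,t)\cdot(b,s)=(c,ts),\qquad c_i=a_i+\chi_i(t)\,b_i+f_i(t,a,b).
\end{equation}
Here each index $i$ has a level in $\mathbb N$, and there may be infinitely many
indices. We require that $\chi_i$ be a Laurent monomial, and that $f_i$ be a
polynomial in $t^{\pm1}$ and in the $a_j,b_j$ of smaller level, which vanishes
for $a=0$ and for $b=0$.
\end{definition}

\begin{lemma}\label{lift}
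A group with a triangular law extends to $\As$. If $r=0$ it extends to $\Alg$.
If there are finitely many indices, it extends to an algebraic loop.
\end{lemma}

\begin{proof}
Order the letters of each monomial of $\chi_i$ and $f_i$ in any way. For an
associative algebra $A$, let $Q(A)$ be the set of pairs $(a,t)$ with $a_i\in A$
and $t\in(A^\times)^r$, and multiply them by (\ref{triangular}). This functor is
represented by $\F\langle x_i,t_1^{\pm1},\dots,t_r^{\pm1}\rangle$. The pair
$(0,1)$ is a unit, since each monomial of $f_i$ contains both some $a_j$ and some
$b_k$.

Suppose that the product and one factor are given. The torus component of the
other factor is found in the group $(A^\times)^r$. As $\chi_i(t)$ is invertible,
(\ref{triangular}) then determines its remaining coordinates uniquely, by
induction on the level. So $Q(A)$ is a loop. If $r=0$, choose also a bracketing
of each monomial; the same argument then works in $\Alg$.
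\end{proof}

\begin{proposition}\label{solvable}
In characteristic zero, every group $U\rtimes\Gm^r$ with $U$ prounipotent has a
triangular law, and therefore extends to $\As$.
\end{proposition}

\begin{proof}
Identify $U$ with its pronilpotent Lie algebra by the exponential map. Then
$\F[U]$ is the symmetric algebra on the continuous dual $\mathfrak c$ of this Lie
algebra. The annihilators of the terms of the lower central series form an
exhaustive filtration of $\mathfrak c$, stable under the torus. Choose a basis of
weight vectors adapted to it, and let the level of a basis vector be its
filtration degree. The Baker--Campbell--Hausdorff formula has the form
(\ref{triangular}) in these coordinates.
\end{proof}

\subsection{Extensions to non-associative algebras}

A linear algebraic group is {\bf split unipotent} if it has a central series with
quotients isomorphic to $\mathbb G_a$. By a theorem of M.~Lazard
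\cite[IV, \S4]{DG}, this holds if and only if the underlying scheme is an affine
space.

\begin{theorem}\label{alg}
Over any field, a linear algebraic group extends to $\Alg$ if and only if it is
split unipotent.
\end{theorem}

\begin{proof}
If $G$ extends, then $\F[G]=H_{\ab}$ is a polynomial algebra by
Prop.~\ref{kurosh}, and Lazard's theorem applies. Conversely, a
$\mathbb G_a$-torsor over an affine scheme is trivial. So each step of the
central series is given by a normalized polynomial $2$-cocycle. This is a
triangular law with $r=0$, and Lemma~\ref{lift} applies.
\end{proof}

\section{Coloops of non-solvable groups}

In this section $\F$ has characteristic zero and $H$ is a coloop bialgebra in
$\As$. We assume that $H_{\ab}$ is finitely generated, but we do not assume that
$H$ is. Then $X=\operatorname{Spec}H_{\ab}$ is smooth by Cor.~\ref{smooth}, and
$m=\dim V$ is finite. A matrix $w\in GL_N(H)$ induces a morphism
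$\bar w:X\to GL_N$.

\subsection{Logarithmic derivative of an invertible matrix}

The map $\natural(a\otimes v\otimes b)=ba\otimes v$ identifies $H\otimes V$ with
the quotient of the bimodule $H\otimes V\otimes H$ by the span of its commutators
with $H$.

\begin{definition}
The {\bf logarithmic derivative} of $w\in GL_N(H)$ is
\[
\omega(w)=\natural\,\tr(w^{-1}\partial w)\ \in\ H\otimes V .
\]
We denote by $\lambda(w)\in V$ the value at $e$ of the $1$-form
$d\log\det\bar w$ on $X$.
\end{definition}

\begin{lemma}\label{constant}
For every $w\in GL_N(H)$ we have $\omega(w)=1\otimes\lambda(w)$.
\end{lemma}

\begin{proof}
Fix $\zeta\in V^*$ and put $h=(\Id\otimes\zeta)\,\omega(w)\in H$. We must show
that $h$ is the scalar $\zeta(\lambda(w))$.

Take $\rho\in Q(M_n(\F))$ and $\nu\in M_n(\F)$. Regard $M_n(\F)$ as an
$H$-bimodule through $\rho$, and let $D=D^l_\xi$ for $\xi(v)=\zeta(v)\nu$. By
(\ref{universal}) and the cyclicity of the trace,
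\begin{equation}\label{traceformula}
\tr\big(\rho(w)^{-1}D(w)\big)=\tr\big(\rho(h)\,\nu\big),
\end{equation}
where the first trace is taken in $M_{Nn}(\F)$. For $n=1$, $\rho=\varepsilon$ and
$\nu=1$ we have $D=\zeta$, so this formula says that
$\varepsilon(h)=\zeta(\lambda(w))$.

Now let $\rho$ be arbitrary and suppose that $\nu^2=0$. Then
$e_t=\varepsilon+t\,\xi$ is an algebra homomorphism $H\to M_n(\F[t])$, with no
truncation in $t$. Form the product
\[
\rho_t=\rho\cdot e_t\quad\text{in the loop }Q\big(M_n(\F[t])\big).
\]
Apply the homomorphism $H\ltimes M_n(\F)\to M_n(\F[t]/t^2)$,
$(a,b)\mapsto\rho(a)+tb$, to the first identity in (\ref{translations}). It gives
$\rho_t\equiv\rho+tD$ modulo $t^2$. But $\det\rho_t(w)$ is an invertible element
of $\F[t]$, so it is constant. Its logarithmic derivative at $t=0$ is the
left-hand side of (\ref{traceformula}). Hence $\tr(\rho(h)\nu)=0$.

Matrices of square zero span $\mathfrak{sl}_n$, so $\rho(h)$ is a scalar matrix.
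This also holds for the direct sum $\rho\oplus\varepsilon$, and therefore
$\rho(h)=\varepsilon(h)1$. Since $\rho$ is arbitrary, Cor.~\ref{series} gives
$h=\varepsilon(h)$.
\end{proof}

\subsection{Characteristic classes}

\begin{definition}
Let $f$ be a morphism from a smooth affine variety to $GL_N$, and put
$\theta=f^{-1}df$. For $j\geq1$, the {\bf characteristic class} $c_j(f)$ is the
class of the closed form $\tr\theta^{2j-1}$ in algebraic de Rham cohomology.
\end{definition}

These classes commute with pull-backs and are additive on block sums. For the
transposed matrix we have
\begin{equation}\label{transpose}
c_j(f^{\mathsf t})=(-1)^{j-1}c_j(f),
\end{equation}
since $(f^{\mathsf t})^{-1}df^{\mathsf t}=(f\theta f^{-1})^{\mathsf t}$, and
reversing a product of $2j-1$ one-forms gives the sign $(-1)^{j-1}$.

\begin{proposition}\label{vanishing}
If $w\in GL_N(H)$ satisfies $\lambda(w)=0$, then $c_j(\bar w)=0$ for all
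$j\geq1$.
\end{proposition}

\begin{proof}
Following \cite{CQ1,CQ2}, endow the differential forms on $X$ with the Fedosov
product
\[
\alpha\circ\beta=\alpha\beta+(-1)^{|\alpha|}\,d\alpha\,d\beta ,
\]
which is associative. The even forms make an algebra $B$, the odd forms make a
$B$-bimodule $M$, and $d:B\to M$ is a derivation. For $\alpha\in B$ and
$\eta\in M$, the commutator
$\alpha\circ\eta-\eta\circ\alpha=2\,d\alpha\,d\eta$ is exact. It follows that
\[
\ell(z)=\tr(z^{-1}\circ dz)\ \bmod dB
\]
defines a group homomorphism $\ell:GL_N(B)\to M/dB$, where $z^{-1}$ is the
inverse for $\circ$.

The projection $B\to H_{\ab}$ onto $0$-forms is a homomorphism with nilpotent
kernel. By Cor.~\ref{smooth}, the quotient map $H\to H_{\ab}$ lifts to a
homomorphism $\sigma:H\to B$. The derivation $d\sigma:H\to M$ factors through
$\partial$. The resulting bimodule map $H\otimes V\otimes H\to M$ sends
commutators to exact forms. So it induces a map $H\otimes V\to M/dB$, which sends
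$\omega(w)$ to $\ell(\sigma(w))$. By Lemma~\ref{constant} we have $\omega(w)=0$,
and thus $\ell(\sigma(w))=0$.

Regard $f=\bar w$ as a matrix of $0$-forms. It is invertible over $B$, and
$\sigma(w)=f\circ(1+\gamma)$, where the entries of $\gamma$ lie in the nilpotent
kernel. Modulo commutators, $\tr(\gamma^{\circ k}\circ d\gamma)$ equals
$d\tr(\gamma^{\circ(k+1)})/(k+1)$. Hence $\ell(1+\gamma)=0$, and so $\ell(f)=0$.

It remains to compute $\ell(f)$. Put $y=\sum_{k\geq0}\theta^{2k}f^{-1}$. From
$d\theta=-\theta^2$ and $d(f^{-1})=-\theta f^{-1}$ we obtain
$dy=-\sum_k\theta^{2k+1}f^{-1}$, and then $f\circ y=fy+f\theta\,dy=1$. Therefore
\[
\tr(y\circ df)=\tr(y\,df)=\sum_{k\geq0}\tr\theta^{2k+1}
\]
is exact, and so is each of its homogeneous components.
\end{proof}

\subsection{The adjoint matrix}

For a point $g$ of $X$ and a tangent vector $\xi$ at $e$, define $\Ad_g\xi$ by
the equality of tangent vectors $g\cdot\xi=(\Ad_g\xi)\cdot g$. If $X$ is a group,
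this is its adjoint representation. Fix a basis of $V$.

\begin{lemma}\label{adjoint}
There exist matrices $w_l,w_r\in GL_m(H)$ and a morphism
$\bar T:X\times X\to GL_m$ such that
\[
\bar T(g,g)=\Ad_g,\qquad \bar T(g,e)=\bar w_l(g),\qquad
\bar T(e,g)=\bar w_r(g)^{\mathsf t}.
\]
\end{lemma}

\begin{proof}
A bimodule $M$ is a left module over $H\otimes H^{\op}$, and
$\Hom_\F(V,M)=M^m$. By Prop.~\ref{derivations}, the relation
$D^l_\xi=D^r_{\xi'}$ defines a bijection $\xi\mapsto\xi'$ of $M^m$, natural in
$M$. By the Yoneda lemma it is multiplication by a matrix
$T\in GL_m(H\otimes H^{\op})$. In other words,
\[
\iota\cdot e_\xi=e_{T\xi}\cdot\iota .
\]
Let $\bar T$ be the image of $T$ over $H_{\ab}\otimes H_{\ab}$. Take a point
$g\in Q(A)$ with $A$ commutative, and let $M=A$, with $H$ acting through $g$ on
both sides. The map $H\ltimes M\to A[t]/t^2$, $(a,b)\mapsto g(a)+tb$, turns the
last identity into $\bar T(g,g)=\Ad_g$.

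Finally, let $w_l=(\Id\otimes\varepsilon)T$, and let $w_r$ be the transpose of
$(\varepsilon\otimes\Id)T$. Transposition is an anti-isomorphism
$M_m(H^{\op})\to M_m(H)$, so $w_r$ is invertible over $H$.
\end{proof}

\begin{example}
For $Q(A)=GL_n(A)$ we have $T\xi=g\,\xi\,g^{-1}$, where $g\in GL_n(H)$ is the
generic matrix. Then $w_l$ is a sum of $n$ copies of $g$, and $w_r$ is a sum of
$n$ copies of $g^{-1}$. The adjoint representation has trivial determinant, but
its two halves do not.
\end{example}

\subsection{Non-existence of extensions}

We need the following classical facts, valid over an algebraically closed field
of characteristic zero.
\begin{itemize}
\item (Rosenlicht \cite{Rosenlicht}) An invertible regular function on a
connected algebraic group, with value $1$ at the unit, is a character.
\item Let $S$ be a connected semisimple group. Then
$H^1_{\dR}(S)=H^2_{\dR}(S)=0$. For a representation $\pi$ of $S$, the class
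$c_j(\pi)$ is a non-zero multiple of the transgression of the invariant
polynomial $\tr\pi(x)^j$ on the Lie algebra. It vanishes exactly when this
polynomial is decomposable \cite[Ch.~VI]{GHV}. As there are no linear invariants,
for $j=2,3$ this means that the polynomial is zero.
\end{itemize}

\begin{theorem}\label{main}
Let $G$ be a linear algebraic group over a field $\F$ of characteristic zero,
with identity component $G^0$ and Lie algebra $\mathfrak g$. Suppose that $G$
extends to a representable functor in loops on $\As$.
\begin{enumerate}
\item Either $G^0$ is solvable, or it has a non-trivial character defined over
$\F$. In particular, $G$ is not a non-trivial connected semisimple group.
\item If $\det\Ad=1$ on $G^0$, then $\tr(\ad_{\mathfrak g}x)^3=0$ for all $x$ in
any semisimple subalgebra of $\mathfrak g$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $\bar T,w_l,w_r$ as in Lemma~\ref{adjoint}, with $X=G$. Let $S$ be a
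connected semisimple subgroup of $G$ over the algebraic closure of $\F$. By the
K\"unneth formula, the restrictions to $S\times e$ and $e\times S$ identify
$H^{i}_{\dR}(S\times S)$ with $H^{i}_{\dR}(S)^2$ for $i=3,5$. The restriction to
the diagonal is then their sum. Applying this to $c_j(\bar T)$ and using
(\ref{transpose}), we get
\begin{equation}\label{sum}
c_2(\Ad)=c_2(\bar w_l)-c_2(\bar w_r),\qquad
c_3(\Ad)=c_3(\bar w_l)+c_3(\bar w_r)\qquad\text{on }S .
\end{equation}

1. Suppose that $G^0$ has no non-trivial character over $\F$. The functions
$\det\bar w_l$ and $\det\bar w_r$ are invertible and defined over $\F$, so they
are constant on $G^0$ by Rosenlicht's theorem. Thus
$\lambda(w_l)=\lambda(w_r)=0$. By Prop.~\ref{vanishing} and (\ref{sum}), the
class $c_2(\Ad)$ vanishes on $S$. Hence $\tr(\ad_{\mathfrak g}x)^2=0$ on the Lie
algebra of $S$.

If $G^0$ were not solvable, the Levi decomposition would provide a non-trivial
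$S$. For a coroot $x$ of $S$, the eigenvalues of $\ad_{\mathfrak g}x$ are
integers, not all zero. The sum of their squares is positive, a contradiction.

2. Differentiating $\det\bar T(g,g)=1$ at $e$ gives
$\lambda(w_l\oplus w_r)=0$. By Prop.~\ref{vanishing} and (\ref{sum}), the class
$c_3(\Ad)$ vanishes on every $S$. In characteristic zero every semisimple
subalgebra of $\mathfrak g$ is the Lie algebra of such a subgroup.
\end{proof}

\begin{example}
The groups $SL_n$ and $PGL_n$ for $n\geq2$, $SO_n$ for $n\geq3$, $Sp_{2n}$ and the
exceptional groups do not extend to $\As$. Over $\mathbb R$, no compact connected
non-abelian group extends.
\end{example}

\begin{example}
Having $GL_n$ as reductive quotient is not sufficient. The affine group
$\F^3\rtimes GL_3$ extends by $A\mapsto A^3\rtimes GL_3(A)$. The group
$(\F^3\oplus\det^{-1})\rtimes GL_3$ does not. Indeed it satisfies $\det\Ad=1$,
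while $\tr(\ad x)^3=\tr x^3$ is not identically zero on $\mathfrak{sl}_3$.
\end{example}

\begin{example}
For a commutative involutive algebra $A$, let $U_{CD}(A)$ be the group of matrices
$\left(\begin{smallmatrix}a&b\\-b^*&a^*\end{smallmatrix}\right)$ with
$aa^*+bb^*=1$. This is the Cayley--Dickson group of \cite[Section 3.3]{FS}, where
the natural lift of its co-operations is shown to fail. In characteristic zero
we can exclude every other lift.

Suppose that an involutive associative algebra $H$ represents an extension of
$U_{CD}$ to a functor in loops. For $A$ in $\As$, endow $A\times A^{\op}$ with the
exchange involution. Involutive homomorphisms $H\to A\times A^{\op}$ correspond
to arbitrary homomorphisms $H\to A$, so $H$ is a coloop bialgebra in $\As$. For
commutative $A$ we have $U_{CD}(A\times A)\cong SL_2(A)$, which contradicts
Thm.~\ref{main}.
\end{example}

\begin{example}
The Moufang loop $X$ of complex octonions of norm one does not extend to $\As$
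either. It is a quadric which retracts onto $S^7$, so its invertible functions
are constant. If it extended, Prop.~\ref{vanishing}, Lemma~\ref{adjoint} and the
K\"unneth formula in degree $7$ would give $c_4(\Ad)=0$. But
$\Ad_g\xi=g\xi g^{-1}$, and this map $S^7\to SO(7)$ represents twice a generator
of the stable group $\pi_7(SO)\cong\pi_7(U)\cong\Z$, see \cite{TSY}. Hence
$c_4(\Ad)\neq0$.
\end{example}

\section{Loop of points in $2\times2$ matrices}

In this section $\F=\C$, and $H$ is a finitely generated coloop bialgebra in $\As$
which extends a group $G$. We write $G$ also for the Lie group $G(\C)$.

\subsection{A circle action}

The loop $Q(M_2(\C))$ is an affine variety, smooth by Cor.~\ref{smooth}, and its
operations are morphisms. The connected group $GL_2(\C)$ acts on it by loop
automorphisms. Let $Y$ be the connected component of $e$, and let $S^1$ act on
$Y$ by conjugation with $\mathrm{diag}(z,1)$.

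For each $z\neq1$, the fixed points of $z$ are the homomorphisms with values in
diagonal matrices. So the action is free outside the fixed set
\[
F=Y\cap(G\times G),
\]
which is a subgroup of finite index in $G\times G$. Generators of $H$ embed $Y$
equivariantly in some $M_2(\C)^k$. The square of the Hermitian norm is proper on
$Y$ and has finitely many critical values. Thus $Y$ retracts equivariantly onto a
compact $S^1$-manifold with boundary.

By Hopf's theorem, the rational cohomologies of $Y$ and of $F^0$ are exterior
algebras on odd generators. Let $r$ and $r'$ be the numbers of generators. The
next lemma is the analogue for our loop of the connectedness of centralizers of
tori.

\begin{lemma}\label{fixed}
We have $r=r'$, and $F$ is connected.
\end{lemma}

\begin{proof}
Let $k\geq3$ be a multiple of $|\pi_0F|$, and consider the equivariant power map
$p_k(y)=y\cdot(y\cdot(\cdots y))$ with $k$ factors. It acts by $k$ on the
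indecomposables of the cohomology, so its Lefschetz number on $Y$ is $(1-k)^r$.
It maps $F$ into $F^0$, so its Lefschetz number on $F$ is $(1-k)^{r'}$.

Since the action is free outside $F$, the equivariant cohomology
$H^*_{S^1}(Y,F;\Q)$ has finite dimension. The Gysin sequence then shows that the
Lefschetz number of $p_k$ on the pair $(Y,F)$ is zero. Hence $r=r'$. Borel's
inequality $\dim H^*(F;\Q)\leq\dim H^*(Y;\Q)$ for circle actions
\cite[Ch.~III]{Bredon} now reads $|\pi_0F|\,2^r\leq2^r$.
\end{proof}

\subsection{Properties of the groups which extend}

We use the theorem of J.~Lin and R.~Kane \cite{Lin1,Lin2,Kane} that the complex
$K$-theory of a simply connected finite $H$-space is torsion-free.

\begin{theorem}\label{topology}
If a complex linear algebraic group $G$ extends to an algebraic loop on $\As$,
then $G$ is connected and $\pi_1(G)$ is torsion-free.
\end{theorem}

\begin{proof}
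For $g\in G$, the points $(g,1)$ and $(1,g)$ of $Q(M_2(\C))$ are conjugate under
$GL_2(\C)$, so they are joined by a path. Therefore
$(g,1)/(1,g)=(g,g^{-1})$ lies in $Y$, and hence in $F$. By Lemma~\ref{fixed} we
have $F=G^0\times G^0$, so $g\in G^0$. Thus $G$ is connected and $F=G\times G$.

The group $\pi_1(Y)$ is abelian and finitely generated. Choose a finite connected
cover $\widetilde Y\to Y$ with torsion-free fundamental group. It is an
$H$-space with the same rational cohomology as $Y$, and it is homotopy equivalent
to the product of a torus and a simply connected finite $H$-space. By the theorem
of Lin and Kane, for every prime $p$,
\[
\dim K^*(\widetilde Y;\Z/p)=2^r .
\]

The circle action lifts to $\widetilde Y$, because it has a fixed point. The
lifted action fixes the preimage $\widetilde F$ of $F$ and is free elsewhere.
Consider the finitely generated module $N=K^*_{S^1}(\widetilde Y;\Z/p)$ over
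$\mathbb F_p[q^{\pm1}]$. By the localization theorem \cite{Segal}, its rank is
$\dim K^*(\widetilde F;\Z/p)$. By the Gysin sequence, $N/(1-q)N$ embeds in
$K^*(\widetilde Y;\Z/p)$. Hence
\begin{equation}\label{smith}
\dim K^*(\widetilde F;\Z/p)\leq2^r .
\end{equation}

Let $L$ be a component of $\widetilde F$. It is a finite cover of $G\times G$, so
$K^*(L)$ has rank $2^r$ by Lemma~\ref{fixed}. By (\ref{smith}), $K^*(L)$ has no
$p$-torsion. The two inclusions of $G$ in $Y$ are homotopic as based maps. So
$\pi_1(L)$ contains the antidiagonal copy of $\pi_1(G)$ in $\pi_1(G\times G)$.

If $\pi_1(G)$ had $p$-torsion, $L$ would thus carry a line bundle $\mathcal L$ of
order $p$. The class $y=[\mathcal L]-1$ is non-zero and nilpotent, and it
satisfies $(1+y)^p=1$. Then $py\in y^2\Z[y]$, so $y$ is killed by a power of $p$.
This is a contradiction.
\end{proof}

For instance, $O_n$ does not extend to an algebraic loop. Neither does the
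product of any group with $PGL_n$, $n\geq2$, or with $SO_n$, $n\geq3$.

\begin{corollary}\label{classification}
Let $G$ be a complex linear algebraic group. Suppose that $G$ is solvable, or
that $G^0$ has no non-trivial character, or that $\dim G\leq3$. Then $G$ extends
to an algebraic loop on $\As$ if and only if it is connected and solvable.
\end{corollary}

\begin{proof}
A connected solvable group is a semi-direct product $U\rtimes\Gm^r$ with $U$
unipotent, so it extends by Prop.~\ref{solvable} and Lemma~\ref{lift}.
Conversely, a group which extends to an algebraic loop is connected by
Thm.~\ref{topology}. If it has no character, it is solvable by Thm.~\ref{main}.
The only connected non-solvable groups of dimension at most $3$ are $SL_2$ and
$PGL_2$, and they have no character.
\end{proof}

\begin{remark}
Let $G$ be a non-trivial complex reductive group which extends to an algebraic
loop on $\As$. By Thms.~\ref{main} and \ref{topology}, it is connected, its
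derived group is simply connected, and its centre has positive dimension. We
expect that $G$ is in fact a product of general linear groups. This remains an
open question, already for $SL_2\times\Gm$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Albrecht} F. Albrecht, On projective modules over semi-hereditary rings,
{\em Proc. Amer. Math. Soc.} 12 (1961), 638--639.

\bibitem{Bergman} G. M. Bergman, Modules over coproducts of rings,
{\em Trans. Amer. Math. Soc.} 200 (1974), 1--32.

\bibitem{BH} G. M. Bergman and A. O. Hausknecht, {\em Cogroups and co-rings in
categories of associative rings}, Math. Surveys Monogr. 45, AMS, 1996.

\bibitem{Berstein} I. Berstein, On co-groups in the category of graded algebras,
{\em Trans. Amer. Math. Soc.} 115 (1965), 257--269.

\bibitem{Bredon} G. E. Bredon, {\em Introduction to compact transformation
groups}, Academic Press, 1972.

\bibitem{Cohn} P. M. Cohn, {\em Free ideal rings and localization in general
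rings}, Cambridge Univ. Press, 2006.

\bibitem{CK} A. Connes and D. Kreimer, Renormalization in quantum field theory and
the Riemann--Hilbert problem I, {\em Comm. Math. Phys.} 210 (2000), 249--273.

\bibitem{CQ1} J. Cuntz and D. Quillen, Algebra extensions and nonsingularity,
{\em J. Amer. Math. Soc.} 8 (1995), 251--289.

\bibitem{CQ2} J. Cuntz and D. Quillen, Cyclic homology and nonsingularity,
{\em J. Amer. Math. Soc.} 8 (1995), 373--442.

\bibitem{DG} M. Demazure and P. Gabriel, {\em Groupes alg\'ebriques}, Masson, 1970.

\bibitem{FS} A. Frabetti and I. P. Shestakov, Loop of formal diffeomorphisms and
Fa\`a di Bruno coloop bialgebra, arXiv:1807.10477.

\bibitem{Fresse} B. Fresse, Cogroups in algebras over an operad are free algebras,
{\em Comment. Math. Helv.} 73 (1998), 637--676.

\bibitem{GHV} W. Greub, S. Halperin and R. Vanstone, {\em Connections, curvature,
and cohomology}, vol.~III, Academic Press, 1976.

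\bibitem{Kan} D. M. Kan, On monoids and their dual,
{\em Bol. Soc. Mat. Mexicana} 3 (1958), 52--61.

\bibitem{Kane} R. M. Kane, {\em Implications in Morava $K$-theory},
Mem. Amer. Math. Soc. 59 (1986), no.~340.

\bibitem{Kapranov} M. Kapranov, Noncommutative geometry based on commutator
expansions, {\em J. Reine Angew. Math.} 505 (1998), 73--118.

\bibitem{Kurosh} A. G. Kurosh, Non-associative free algebras and free products of
algebras, {\em Mat. Sbornik} 20(62) (1947), 239--262.

\bibitem{Lin1} J. P. Lin, Torsion in $H$-spaces II,
{\em Ann. of Math.} 107 (1978), 41--88.

\bibitem{Lin2} J. P. Lin, Two torsion and the loop space conjecture,
{\em Ann. of Math.} 115 (1982), 35--91.

\bibitem{PI} J. M. P\'erez-Izquierdo, The loop of formal power series with
noncommutative coefficients under substitution, arXiv:1803.04441.

\bibitem{Rosenlicht} M. Rosenlicht, Toroidal algebraic groups,
{\em Proc. Amer. Math. Soc.} 12 (1961), 984--988.

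\bibitem{Segal} G. Segal, Equivariant $K$-theory,
{\em Publ. Math. IH\'ES} 34 (1968), 129--151.

\bibitem{TSY} H. Toda, Y. Saito and I. Yokota, Note on the generator of
$\pi_7(SO(n))$, {\em Mem. Coll. Sci. Univ. Kyoto Ser. A} 30 (1957), 227--230.

\bibitem{Zhang} J. J. Zhang, $H$-algebras, {\em Adv. Math.} 89 (1991), 144--191.

\end{thebibliography}

\end{document}
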